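\documentclass[12pt,oneside]{amsart}

\usepackage{amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\capa}{{\rm Cap}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the comparison of Monge-Amp\`ere capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~H.~Lu showed that, on a compact K\"ahler manifold, the Monge-Amp\`ere capacities attached to potentials of positive mass dominate one another. We give a short proof, with an explicit estimate, which needs only Bedford-Taylor theory and the elementary properties of non-pluripolar products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The capacity of Bedford and Taylor \cite{BT82} is the standard way of measuring small sets in pluripotential theory, and it underlies Ko{\l}odziej's uniform estimate \cite{Kol98}. The study of Monge-Amp\`ere equations in big classes and with prescribed singularities has produced a whole family of such capacities \cite{GZ05,BEGZ10,DnL15,DDL18}. This note gives a short proof that they all define the same notion of smallness.

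Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$. If $\theta$ is a smooth closed real $(1,1)$-form with big cohomology class and $\psi\in\PSH(X,\theta)$, the capacity of a Borel set $E\subset X$ relative to $\psi$ is
\[
\capa_{\theta,\psi}(E):=\sup\left\{\int_E\theta_u^n\ :\ u\in\PSH(X,\theta),\ \psi-1\leq u\leq\psi\right\},
\]
where $\theta_u^n$ denotes the non-pluripolar product. The result we prove is the main theorem of \cite{Lu21}.

\begin{theorem}[Lu]\label{thm: main}
For $j=1,2$, let $\theta_j$ be a smooth closed real $(1,1)$-form with big class, and let $\psi_j\in\PSH(X,\theta_j)$ satisfy $\int_X(\theta_j+dd^c\psi_j)^n>0$. There are continuous functions $f,g:[0,+\infty)\to[0,+\infty)$, vanishing at $0$, such that
\[
\capa_{\theta_1,\psi_1}(E)\leq f\big(\capa_{\theta_2,\psi_2}(E)\big)
\quad\text{and}\quad
\capa_{\theta_2,\psi_2}(E)\leq g\big(\capa_{\theta_1,\psi_1}(E)\big)
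\]
for all Borel sets $E\subset X$.
\end{theorem}

Lu's proof first treats model potentials, through Alexander-Taylor inequalities. It then compares a general $\psi$ with its model envelope $\phi=P_\theta[\psi]$. Along the way it uses the relative pluripotential theory of \cite{DDL18} and the existence of the envelopes $P_\omega(b\phi)$ and $P_\theta(2\psi-\phi)$, established in \cite{DDL21,LN22}. The account in \cite[Section 4.1]{DDL25} also goes through model potentials. For model potentials there are two other approaches: Trusiani \cite{Tru20} uses the metric geometry of finite energy classes, and Do and Vu \cite[Theorem 4.8]{DV24} use stability estimates and integration by parts for non-pluripolar products.

The proof below uses none of these tools. It compares the two capacities directly and gives the following estimate.

\begin{theorem}\label{thm: estimate}
In the setting of Theorem \ref{thm: main}, normalize $\psi_1,\psi_2\leq 0$. There is a constant $C$, independent of $\psi_1$, such that for all Borel sets $E\subset X$ and all $s\geq1$,
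\[
\capa_{\theta_1,\psi_1}(E)\leq\int_{\{\psi_1\leq -s\}}(\theta_1+dd^c\psi_1)^n+C\,s\,\capa_{\theta_2,\psi_2}(E)^{1/n}.
\]
\end{theorem}

The integral vanishes for large $s$ if $\psi_1$ is bounded. It also vanishes if $\psi_1$ is a model potential, whose Monge-Amp\`ere measure is carried by $\{\psi_1=0\}$ \cite[Theorem 3.8]{DDL18}. In these cases one can take $f(r)=C'r^{1/n}$, whatever $\psi_2$ is. For two model potentials, \cite{DV24} gives any exponent less than $2^{-n}$, with a control of the constant in terms of the two masses which we do not pursue.

The plan of the proof goes back to Alexander and Taylor \cite{AT84}: a set of small capacity lies in a deep sublevel set of a normalized potential, and such a sublevel set is small for every capacity. Two observations make it short. First, a test function $v\geq0$ can be replaced by $\max((1-\varepsilon)v+\varepsilon\psi,0)$, which vanishes where $\psi$ is very negative. This carries the Chern-Levine-Nirenberg inequality over from bounded potentials to arbitrary ones, and gives the invariance of the total mass at the same time. Second, the extremal function of a small set relative to $\psi$ must come close to $\psi$ somewhere on a fixed set $\{\psi>-s_0\}$. This normalizes it, with no need to pass to a model potential.

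\subsection*{Organization of the note}
Section \ref{sect: preliminaries} lists the classical facts we use and proves the Chern-Levine-Nirenberg inequality. Both theorems are proved in Section \ref{sect: comparison}. Statements of \cite{Lu21} are numbered as in its arXiv version, and are mentioned only for attribution.

\section{Preliminaries}\label{sect: preliminaries}

The form $\omega$ plays no role in the two theorems, so we rescale it to have $\theta_1,\theta_2\leq\omega$. From now on $\theta\leq\omega$ is a smooth closed real $(1,1)$-form with big class, and $\eta:=\omega-\theta\geq0$. Thus $\PSH(X,\theta)\subset\PSH(X,\omega)$.

\subsection{Quasi-psh functions}
We write $\theta_u:=\theta+dd^cu$ and $u^k:=\max(u,-k)$. A property holds \emph{quasi everywhere} (q.e.) if it holds outside a pluripolar set. We use the following standard facts.

\begin{enumerate}
\item[(a)] Non-pluripolar products of closed positive $(1,1)$-currents are multilinear, have finite mass and do not charge pluripolar sets. They are local in the plurifine topology, in which the sets $\{u<v\}$ are open for quasi-psh $u,v$. For bounded potentials they are the Bedford-Taylor products. See \cite{BT87} and \cite[Section 1]{BEGZ10}.

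\item[(b)] For bounded $\omega$-psh functions one can integrate by parts, and total masses depend only on cohomology classes. If $v_j\searrow v$ and $a_j\searrow a$ are uniformly bounded sequences of $\omega$-psh functions, then $v_j\,\omega_{a_j}^p\wedge\eta^{n-p}\to v\,\omega_a^p\wedge\eta^{n-p}$ weakly. See \cite[Section 2]{BT82} or \cite{GZ17}.

\item[(c)] The integrals $\int_X|v-\sup_Xv|\,\omega^n$, $v\in\PSH(X,\omega)$, are uniformly bounded \cite[Proposition 2.7]{GZ05}.
\end{enumerate}

A bounded $\omega$-psh function $a$ need not be $\theta$-psh, but expanding $\theta_a^n:=(\omega_a-\eta)^n$ defines a signed measure. For $u\in\PSH(X,\theta)$, multilinearity applied to $\omega_u=\theta_u+\eta$ shows that $\theta_u^n$ is given by the same expansion, and that $\theta_u^n\leq\omega_u^n$. Applying locality to each term, we get
\begin{equation}\label{eq: locality}
\theta_u^n=\theta_{u^k}^n\leq\omega_{u^k}^n\qquad\text{on }\{u>-k\}.
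\end{equation}

\subsection{Invariance of the mass and a Chern-Levine-Nirenberg inequality}
The first assertion of the next lemma is due to Witt Nystr\"om \cite{WN19}, with other proofs in \cite{LN22,Lu21,Vu21,DDP25}. The second corresponds to \cite[Lemma 3.1]{Lu21} when $\theta=\omega$, and the computation for bounded potentials is the same as there. Cut-off functions built from psh functions are a familiar device, see for instance \cite{BEGZ10,Vu21}. Here a single cut-off yields both assertions.

\begin{lemma}\label{lem: CLN}
Set $A:=2n\int_X\omega\wedge(\omega+\eta)^{n-1}$. If $u,\psi\in\PSH(X,\theta)$ and $\psi-B\leq u\leq\psi+B$, then $\int_X\theta_u^n=\int_X\theta_\psi^n$, and every bounded $\omega$-psh function $v$ satisfies
\begin{equation}\label{eq: CLN}
\left|\int_Xv\,(\theta_u^n-\theta_\psi^n)\right|\leq AB.
\end{equation}
\end{lemma}

\begin{proof}
Let first $a,b$ be bounded $\omega$-psh functions with $|a-b|\leq B$. We have $\theta_a^n-\theta_b^n=dd^c(a-b)\wedge S$, where $S:=\sum_{p=0}^{n-1}(\omega_a-\eta)^p\wedge(\omega_b-\eta)^{n-1-p}$. Let $S'$ be the same sum with $-\eta$ replaced by $\eta$. Integrating by parts and bounding each term of the expansion, we find
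\begin{equation}\label{eq: bounded}
\left|\int_Xv\,(\theta_a^n-\theta_b^n)\right|
=\left|\int_X(a-b)(\omega_v-\omega)\wedge S\right|
\leq B\int_X(\omega_v+\omega)\wedge S'=AB.
\end{equation}

Now assume that $v\geq0$. For $0<\varepsilon<1$, the function
\[
v_\varepsilon:=\max\big((1-\varepsilon)v+\varepsilon\psi,\,0\big)
\]
is bounded and $\omega$-psh. It vanishes outside $\{u>-k\}\cap\{\psi>-k\}$, where $k:=B+\varepsilon^{-1}\sup_Xv$. By \eqref{eq: locality} and \eqref{eq: bounded},
\[
\left|\int_Xv_\varepsilon\,(\theta_u^n-\theta_\psi^n)\right|
=\left|\int_Xv_\varepsilon\,(\theta_{u^k}^n-\theta_{\psi^k}^n)\right|\leq AB.
\]
As $\varepsilon\to0$, the functions $v_\varepsilon$ stay uniformly bounded and tend to $v$ off the pluripolar set $\{\psi=-\infty\}$. Dominated convergence gives \eqref{eq: CLN} for $v\geq0$. Taking for $v$ an arbitrarily large constant shows that the two masses are equal. Adding a constant to $v$ therefore leaves \eqref{eq: CLN} unchanged, so it holds for every $v$.
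\end{proof}

\subsection{Quasi-psh envelopes}
For a bounded function $F$ on $X$, let $P_\theta(F)$ be the upper semicontinuous regularization of $\sup\{w\in\PSH(X,\theta):w\leq F\}$. The only property of envelopes that we need is the classical one below \cite[Sections 7 and 9]{BT82}. We recall the argument.

\begin{lemma}\label{lem: balayage}
If $F$ is bounded and lower semicontinuous, then $P:=P_\theta(F)$ satisfies $P\leq F$ q.e., and $\theta_P^n$ vanishes on the open set $\{P<F\}$.
\end{lemma}

\begin{proof}
The first assertion holds because negligible sets are pluripolar \cite[Theorem 7.1]{BT82}. Since $\{\theta\}$ is big, some $\theta$-psh function is locally bounded on a Zariski open set $\Omega\neq\emptyset$ \cite[Section 1]{BEGZ10}. By Choquet's lemma, $P$ is almost everywhere the increasing limit of $\theta$-psh functions $w_i\leq F$, which we can take locally bounded on $\Omega$.

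Each point of $\Omega\cap\{P<F\}$ lies in a ball $D\Subset\Omega$ near which $\theta=dd^c\rho$, and such that $\sup_{\overline D}(\rho+P)<\inf_{\overline D}(\rho+F)$. Replace $\rho+w_i$ in $D$ by the solution of the homogeneous Dirichlet problem with the same boundary values \cite[Proposition 9.1]{BT82}. The new functions $\tilde w_i\geq w_i$ are $\theta$-psh, increase with $i$, and lie below $F$ by the maximum principle. Hence they still tend to $P$ almost everywhere. As the Monge-Amp\`ere operator is continuous along increasing sequences \cite{BT82}, $\theta_P^n=0$ on $D$. Finally, $X\setminus\Omega$ is pluripolar.
\end{proof}

\section{Comparison of the capacities}\label{sect: comparison}

We begin by constructing the relative extremal function of a compact set, as in \cite{DnL15,DDL18}. The approximation is of a standard kind, compare \cite{GLZ19} and \cite[Chapter 2]{DDL25}.

\begin{lemma}\label{lem: extremal}
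Let $\psi\in\PSH(X,\theta)$, let $K\subset X$ be compact and let $t>0$. There is $h\in\PSH(X,\theta)$ such that $\psi-t\leq h\leq\psi$ on $X$, $h=\psi-t$ q.e.\ on $K$, and $\theta_h^n$ vanishes on $\{h<\psi\}\setminus K$.
\end{lemma}

\begin{proof}
Choose continuous functions $f_j\searrow\psi$ and put $h_j:=P_\theta(f_j-t{\bf 1}_K)$. Then $\psi-t\leq h_j\leq f_j$. By Lemma \ref{lem: balayage}, $h_j\leq f_j-t$ q.e.\ on $K$, and $\theta_{h_j}^n$ vanishes on $\{h_j<f_j\}\setminus K$. The decreasing limit $h$ of the $h_j$ thus has the first two properties.

Fix $k>0$ and set $\chi_j:=\max(\psi,h_j^k)-h_j^k\geq0$. Where $\chi_j>0$ we have $\psi>h_j$ and $\psi>-k$, hence $h_j<f_j$ and $h_j>-k-t$. By \eqref{eq: locality},
\[
\chi_j\,\theta_{h_j^{k+t}}^n=\chi_j\,\theta_{h_j}^n=0\qquad\text{on the open set }X\setminus K.
\]
Since $\max(\psi,h_j^k)\searrow\psi^k$ and $h_j^k\searrow h^k$, fact (b) gives $(\psi^k-h^k)\,\theta_{h^{k+t}}^n=0$ on $X\setminus K$. On the set $\{h<\psi\}\cap\{\psi>-k\}$ we have $\psi^k-h^k>0$, and $\theta_{h^{k+t}}^n=\theta_h^n$ by \eqref{eq: locality}. Letting $k\to+\infty$ gives the third property.
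\end{proof}

The next lemma places a set of small capacity inside a deep sublevel set. It can be seen as a quantitative form of the proof that sets of zero capacity are pluripolar, given in \cite[Lemma 4.3]{DDL18} and \cite[Proposition 2.4]{Lu21}.

\begin{lemma}\label{lem: sublevel}
Let $\psi\in\PSH(X,\theta)$ satisfy $\psi\leq0$ and $\int_X\theta_\psi^n>0$. There are constants $c,C_0>0$ with the following property. If $K$ is compact, $t>0$ and $t^n\,\capa_{\theta,\psi}(K)<c$, then some $h\in\PSH(X,\theta)$ satisfies
\[
h\leq0\ \text{ on }X,\qquad h\leq-t\ \text{ q.e.\ on }K,\qquad\int_X|h|\,\omega^n\leq C_0.
\]
\end{lemma}

\begin{proof}
Fix $s_0$ such that $c:=\int_{\{\psi>-s_0\}}\theta_\psi^n>0$. By fact (c), we may replace the last requirement on $h$ by $\sup_Xh\geq-s_0-1$. If $t\leq1$, then $h=\psi-1$ will do. If $t>1$, take $h$ from Lemma \ref{lem: extremal}; it meets the first two requirements.

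We run the usual proof of the comparison principle. The function $w:=\max(h,\psi-1)$ is within a bounded distance of $h$, so Lemma \ref{lem: CLN} and locality give
\[
\int_X\theta_h^n=\int_X\theta_w^n\geq\int_{\{h>\psi-1\}}\theta_h^n+\int_{\{h<\psi-1\}}\theta_\psi^n.
\]
Moreover, $u:=t^{-1}h+(1-t^{-1})\psi$ satisfies $\psi-1\leq u\leq\psi$ and $\theta_h^n\leq t^n\theta_u^n$. As $\theta_h^n$ does not charge $\{h<\psi\}\setminus K$, we obtain
\[
\int_{\{h<\psi-1\}}\theta_\psi^n\leq\int_{\{h\leq\psi-1\}}\theta_h^n\leq\int_K\theta_h^n\leq t^n\,\capa_{\theta,\psi}(K)<c.
\]
By the choice of $c$, the set $\{\psi>-s_0\}$ is not contained in $\{h<\psi-1\}$. Hence $\sup_Xh\geq-s_0-1$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm: estimate}}
Write $\theta:=\theta_1$ and $\psi:=\psi_1$, and set
\[
\tau(s):=\int_{\{\psi\leq-s\}}\theta_\psi^n,\qquad r:=\capa_{\theta_2,\psi_2}(E).
\]
The number $r$ is finite by Lemma \ref{lem: CLN}. Let $c,C_0$ be the constants of Lemma \ref{lem: sublevel} for $(\theta_2,\psi_2)$. Let $A$ be the constant of Lemma \ref{lem: CLN} for $\theta$; it is at least as large as the one for $\omega$.

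Take a compact set $K\subset E$ and $t>0$ with $t^nr<c$, and let $h$ be given by Lemma \ref{lem: sublevel} for $(\theta_2,\psi_2)$. The function $v:=\max(h,-t)$ is $\omega$-psh, $-t\leq v\leq0$, and $v=-t$ q.e.\ on $K$. For any $u\in\PSH(X,\theta)$ with $\psi-1\leq u\leq\psi$,
\begin{align*}
t\int_K\theta_u^n\leq\int_X|v|\,\theta_u^n
&\leq A+\int_X|v|\,\theta_\psi^n\\
&\leq A+t\,\tau(s)+\int_X|v|\,\omega_{\psi^s}^n\\
&\leq A+t\,\tau(s)+As+C_0.
\end{align*}
The first line uses \eqref{eq: CLN}. In the second we split $X$ along $\{\psi\leq-s\}$, in the spirit of \cite{GLZ19} and \cite[Lemma 3.3]{Lu21}, and use \eqref{eq: locality}. The third uses \eqref{eq: CLN} for the form $\omega$ and the potentials $\psi^s$ and $0$, together with $|v|\leq|h|$.

Divide by $t$, and take the supremum over $K$ and $u$. Since finite Borel measures on $X$ are inner regular and $s\geq1$, we get
\[
\capa_{\theta,\psi}(E)\leq\tau(s)+\frac{(2A+C_0)\,s}{t}.
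\]
Letting $t$ increase to $(c/r)^{1/n}$, or to $+\infty$ if $r=0$, proves the theorem with $C=(2A+C_0)\,c^{-1/n}$. \qed

\subsection*{Proof of Theorem \ref{thm: main}}
Adding constants to $\psi_1,\psi_2$ does not change the capacities, so we may assume $\psi_1,\psi_2\leq0$. By Theorem \ref{thm: estimate}, the first inequality holds with
\[
f(r):=\inf_{s\geq1}\left(\tau(s)+C\,s\,r^{1/n}\right).
\]
This function is finite, non-negative and concave, hence continuous on $(0,+\infty)$. The finite measure $(\theta_1+dd^c\psi_1)^n$ does not charge $\{\psi_1=-\infty\}$, so $\tau(s)\to0$ as $s\to+\infty$. It follows that $\lim_{r\to0}f(r)=f(0)=0$. Exchanging the two indices gives $g$. \qed

\end{document}
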